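\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
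\newcommand{\tX}{\widetilde{\mathcal{X}}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\Kss}{\mathfrak{X}^{\rm Kss}_{n,V}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Basis type divisors and reductivity]{Basis type divisors and reductivity for K-polystable Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alper, Blum, Halpern-Leistner and Xu that K-semistable log Fano pairs satisfy the valuative criteria for S-completeness and $\Theta$-reductivity. Both criteria, including the K-semistability of the new fiber, are derived from one identity between log discrepancies. We then deduce directly that a K-polystable log Fano pair has reductive automorphism group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\emph{The ground field $k$ is algebraically closed and has characteristic zero.}

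\section{Introduction}

Let $\Kss$ be the moduli functor of flat proper families that satisfy Koll\'ar's condition and whose geometric fibers are K-semistable $\Q$-Fano varieties of dimension $n$ and volume $V$. By \cite{AHH23}, the passage from this stack to a separated good moduli space rests on two valuative criteria. Alper, Blum, Halpern-Leistner and Xu verified them in \cite{ABHLX20}, building on \cite{LWX21,BX19}. The purpose of this note is to give a simpler proof.

\subsection{Main theorems}

\begin{thm}[{\cite[Thm.~1.1]{ABHLX20}}]\label{t-main}
For every DVR $R$ essentially of finite type over $k$, the valuative criteria for S-completeness and for $\Theta$-reductivity hold for $\Kss$.
\end{thm}

We prove the corresponding statement for log Fano pairs. It is Theorem \ref{t-extend}, which contains both \cite[Thm.~3.3]{ABHLX20} and \cite[Thm.~5.2]{ABHLX20}.

Boundedness \cite{Jia20} and openness \cite{BLX22,Xu20} make $\Kss$ an Artin stack of finite type with affine diagonal. So Theorem \ref{t-main} and \cite[Thm.~5.4]{AHH23} give its separated good moduli space, as in \cite{ABHLX20}. None of these four results is used below.

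We also obtain the algebraic version of Matsushima's theorem \cite{Mat57}.

\begin{thm}[{\cite[Thm.~1.3]{ABHLX20}}]\label{t-aut}
The group $\Aut(X,D)$ is reductive for every K-polystable log Fano pair $(X,D)$.
\end{thm}

\subsection{Sketch of the proof}

Each criterion asks us to extend a $\bG_m$-equivariant family across the fixed point $0$ of a regular surface $T$. As observed in \cite{ABHLX20}, the only candidate is the Proj of the anticanonical ring of the punctured family. One must show that this ring is finitely generated and that the new fiber is a K-semistable log Fano pair.

In \cite{BX19,ABHLX20} the two criteria have separate proofs. These pass to cones and use normalized volumes and the ACC for log canonical thresholds \cite{HMX14}. The new fiber is controlled by the theory of special test configurations \cite{LX14} and by \cite[Lem.~3.1]{LWX21}. The streamlined account in \cite[\S8.2]{Xu25}, which is also the model for \cite{Pap26}, works with Ding invariants and log canonical slopes of filtrations.

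We use none of these tools. The only filtration theory we need is the convergence estimate of Blum and Jonsson. The other inputs are standard results from \cite{KM98} and one application of \cite{BCHM10}, on which the earlier proofs also rely.

A homogeneous basis of the $m$-th piece of the anticanonical ring defines two basis type divisors: one on the given family, and one on a family pulled back from $\Spec R$. The resulting log Calabi--Yau pairs are crepant up to a single number $\mu_m$, the normalized average weight of the basis. This is the identity \eqref{e-identity}, and we evaluate it on various divisors.
\begin{enumerate}
\item On the divisors $\{t=0\}$ of the two families, it shows that $\mu_m\to0$. It also shows that one of them has small log discrepancy over the other family, which gives finite generation.
\item On an arbitrary divisor $F$ over the extended family, it bounds the vanishing of basis type divisors along $F$ by the log discrepancy of $F$. This bound shows in turn that the new fiber is reduced, irreducible, klt and K-semistable.
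\end{enumerate}
The second step is the main simplification. It modifies no model and runs no MMP, and the boundary needs no separate analysis.

For Theorem \ref{t-aut}, a copy of $\bG_a$ in the unipotent radical gives an $\mathrm{SL}_2$-equivariant family over $\bA^2\setminus0$. The action of $\mathrm{SL}_2$ on the new fiber leads to a contradiction. This replaces the Iwahori decompositions, Artin approximation, flattening of the boundary and formal lifting in \cite[\S4]{ABHLX20}.

\begin{rem}[Origins of the ideas]
Basis type divisors are due to \cite{FO18}. Using one basis on two families, and playing the two semistability inequalities against each other, both come from \cite[\S3, \S5]{BX19}. Basis type divisors are used to extract divisors in \cite{BLZ22,Xu21}. The two test surfaces are handled together for Calabi--Yau pairs in \cite{ABB+23}.

The statement of Proposition \ref{p-fiber} is known from \cite{LX14,LWX21}. The closest antecedent of our proof of it is the proof of properness in \cite{BLXZ25}, which also restricts valuative filtrations to a special fiber and transports basis type divisors between models. The use of bases compatible with two filtrations follows \cite{AZ22}. Detecting non-reductivity by a $\bG_a$-torsor on a punctured surface is an idea from \cite{AHH21,AHH23}.
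\end{rem}

\section{Preliminaries}

\subsection{The valuative criteria}\label{ss-criteria}

Let $R$ be a DVR essentially of finite type over $k$, with uniformizer $\pi$ and residue field $\kappa$. For $e\in\{0,1\}$, put
\begin{equation}\label{e-T}
T:=\Spec R[s,t]/(st^e-\pi),
\end{equation}
and let $\bG_m$ act with weight $e$ on $s$ and weight $-1$ on $t$. The quotient $[T/\bG_m]$ is $\overline{\rm ST}_R$ when $e=1$ and $\Theta_R$ when $e=0$.

In both cases $T$ is a regular surface, and $s,t$ are regular parameters at the point $0:=\{s=t=0\}$. The curve $\{t=0\}$ is regular and irreducible, and
\[
\{t\ne0\}=\Spec R[t^{\pm1}],\qquad \{s=0\}=\Spec\kappa[t].
\]
Every proper homogeneous ideal lies in $(s,t)$. Hence every nonempty closed invariant subset of $T$ contains $0$.

\begin{defn}
A stack $\mathfrak X$ satisfies the \emph{valuative criterion for S-completeness} (resp.\ \emph{$\Theta$-reductivity}) for $R$ if, with $e=1$ (resp.\ $e=0$), every map $[(T\setminus0)/\bG_m]\to\mathfrak X$ has a unique extension to $[T/\bG_m]$.
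\end{defn}

\subsection{Log Fano pairs and K-stability}

In a \emph{pair} $(Z,\Delta)$, the scheme $Z$ is normal and integral, $\Delta$ is an effective $\Q$-divisor, and $K_Z+\Delta$ is $\Q$-Cartier. We write $A_{Z,\Delta}(F)$ for the log discrepancy of a divisor $F$ over $Z$. A projective klt pair $(X,D)$ with $-K_X-D$ ample is \emph{log Fano}.

By a \emph{family of log Fano pairs} over a regular scheme $U$ we mean a $\Q$-Gorenstein family. This is a pair $(Z,\Delta)$, flat and projective over $U$, such that the support of $\Delta$ contains no fiber and the geometric fibers are log Fano. A \emph{special test configuration} of $(X,D)$ is a $\bG_m$-equivariant such family over $\bA^1$ with fiber $(X,D)$ over $1$.

For a prime divisor $F$ on a resolution $\rho\colon Y\to X$ of an $n$-dimensional log Fano pair, set
\[
S(F):=\frac1{(-K_X-D)^n}\int_0^\infty\vol\big(\rho^*(-K_X-D)-xF\big)\,dx .
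\]

\begin{defn}
The pair $(X,D)$ is \emph{K-semistable} if $A_{X,D}(F)\ge S(F)$ for all $F$. It is \emph{K-polystable} if, in addition, each special test configuration with K-semistable central fiber is isomorphic over $\bA^1$ to $(X,D)\times\bA^1$.
\end{defn}

These are the definitions adopted in \cite{ABHLX20}. They agree with the classical ones by \cite{Fuj19,Li17,LWX21}.

\subsection{Filtrations and basis type divisors}

Let $(X,D)$ be a log Fano pair over an algebraically closed field of characteristic zero. Fix $r>0$ such that $L=-r(K_X+D)$ is a Cartier divisor, and put $W_m=H^0(X,mL)$ and $N_m=\dim W_m$. A basis $g_1,\dots,g_{N_m}$ of $W_m$ defines the \emph{$m$-basis type divisor} $\frac1{mrN_m}\sum_i\dv(g_i)$.

A \emph{filtration} $\cF$ consists of subspaces $W_m=\cF^0W_m\supset\cF^1W_m\supset\cdots$, eventually zero for each $m$, such that $\cF^\lambda W_m\cdot\cF^{\lambda'}W_{m'}\subset\cF^{\lambda+\lambda'}W_{m+m'}$. It is \emph{linearly bounded} if there is a $C$ with $\cF^\lambda W_m=0$ for all $\lambda>Cm$. Put
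\[
S_m(\cF):=\frac1{mrN_m}\sum_{\lambda\ge1}\dim\cF^\lambda W_m .
\]
If $\ord_\cF(g)$ is the largest $\lambda$ with $g\in\cF^\lambda W_m$, then every basis satisfies
\begin{equation}\label{e-compatible}
\frac1{mrN_m}\sum_i\ord_\cF(g_i)\le S_m(\cF).
\end{equation}
Equality holds when the basis is \emph{compatible} with $\cF$, that is, when it contains a basis of each $\cF^\lambda W_m$. Any two filtrations of a finite dimensional vector space have a common compatible basis. We use the same notation for other graded algebras with finite dimensional pieces.

\begin{thm}[{\cite[\S2--3, Cor.~2.10]{BJ20}; see also \cite[\S3.1--3.2, Thm.~3.33]{Xu25}}]\label{t-BJ}
Let $(X,D)$ be as above.
\begin{enumerate}
\item The limit $S(\cF):=\lim_m S_m(\cF)$ exists for each linearly bounded $\cF$. The filtration by order of vanishing along a divisor $F$ over $X$ is linearly bounded, and its limit is $S(F)$.
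\item Given $\e>0$, there is an $m_0$ such that $S_m(\cF)\le(1+\e)S(\cF)$ for all $m\ge m_0$ and all linearly bounded $\cF$.
\end{enumerate}
\end{thm}

Together with \eqref{e-compatible}, this immediately gives the following.

\begin{cor}\label{c-cm}
If $(X,D)$ is K-semistable, there are rational numbers $c_m\in[0,1)$ tending to $1$ such that $(X,D+c_mB)$ is klt for every $m$-basis type divisor $B$.
\end{cor}

\subsection{Results from birational geometry}

The next two theorems are stated for varieties in the references. They apply to our schemes, which are essentially of finite type over a field, by spreading out and localizing.

\begin{thm}[{\cite[Thm.~5.50, Prop.~5.51]{KM98}}]\label{t-adj}
Let $(Z,\Delta)$ be a pair and $Y$ a prime Cartier divisor not contained in the support of $\Delta$. Then $(Z,\Delta+Y)$ is plt near $Y$ if and only if $Y$ is normal and $(Y,\Delta|_Y)$ is klt.
\end{thm}

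\begin{thm}[{\cite[Cor.~1.4.3, Cor.~1.3.2]{BCHM10}}]\label{t-BCHM}
Let $(Z,\Gamma)$ be a klt pair, projective over $T$, with $-K_Z-\Gamma$ ample over $T$. Let $E$ be an exceptional divisor over $Z$ with $A_{Z,\Gamma}(E)<1$. Then there is a projective birational morphism $Y\to Z$, with $Y$ normal and $\Q$-factorial, whose only exceptional divisor is $E$. For any Weil divisors $M_1,M_2$ on $Y$, the $\cO(T)$-algebra $\bigoplus_{i,j\ge0}H^0(Y,iM_1+jM_2)$ is finitely generated.
\end{thm}

The first cited corollary gives $Y$. The crepant pullback of $(Z,\Gamma)$ is a klt pair with effective boundary and nef and big anti-log-canonical class. A perturbation makes it log Fano over $T$, so the second corollary applies.

\begin{lem}\label{l-family}
Let $(Z,\Delta)\to U$ be a family of log Fano pairs, and let $u\in U$ be a point with regular parameters $x_1,\dots,x_d$, where $d\in\{1,2\}$. Let $B\ge0$ be a $\Q$-Cartier $\Q$-divisor not containing $Z_u$, such that $(Z_{\bar u},\Delta_{\bar u}+B_{\bar u})$ is klt. Then, over a neighborhood of $u$, the pair $(Z,\Delta+B)$ is klt and $(Z,\Delta+B+\dv(x_1\cdots x_d))$ is lc.
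\end{lem}

\begin{proof}
We may localize at $u$. By properness, $Z$ is then the only neighborhood of $Z_u$. The case $d=1$ is Theorem \ref{t-adj}. If $d=2$, the first case shows that $\Delta+B+c\dv(x_2)$ restricts to a klt boundary on $\{x_1=0\}$ for $0\le c<1$. So $(Z,\Delta+B+\dv(x_1)+c\dv(x_2))$ is plt. Take $c=0$ for the first claim and let $c\to1$ for the second.
\end{proof}

\section{Equivariant models}\label{s-models}

This section establishes the identity on which the proof rests (Lemma \ref{l-key}). It then uses the identity to recognize K-semistable central fibers (Proposition \ref{p-fiber}).

\subsection{Setup}

We treat two bases at once:
\begin{enumerate}
\item[(a)] $R$ and $T$ are as in \eqref{e-T}, and $\Sigma=\dv(st)$;
\item[(b)] $R=\kappa$ is an algebraically closed field of characteristic zero, $T=\Spec\kappa[t]$ with $t$ of weight $-1$, and $\Sigma=\dv(t)$.
\end{enumerate}
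Pullbacks of $\Sigma$ are also denoted by $\Sigma$. Fix a family $(X,D)\to\Spec R$ of $n$-dimensional log Fano pairs such that $(X_{\bar\kappa},D_{\bar\kappa})$ is \emph{K-semistable}. Write $(X_T,D_T)$ for its base change to $T$.

\begin{defn}
A \emph{model} of $(X,D)$ is a $\bG_m$-equivariant pair $(\cX,\cD)$, flat and projective over $T$ (or over $T\setminus0$ in case (a)), such that:
\begin{enumerate}
\item $-K_{\cX/T}-\cD$ is relatively ample, and $(\cX,\cD)$ is a family of log Fano pairs over $T\setminus0$;
\item $\cX|_{t\ne0}$ is equivariantly identified with $X\times\bG_m$, and $\cD$ is the closure of $D\times\bG_m$.
\end{enumerate}
\end{defn}

No condition is imposed on the singularities of the fiber over $0$.

Given a model, choose a sufficiently divisible $r$. Put $L=-r(K_{X/R}+D)$ and $\cL=\cO_\cX(-r(K_{\cX/T}+\cD))$, with its natural linearization. Set
\[
\cV_m:=H^0(\cX,\cL^m),\qquad W_m:=\cV_m\otimes_{\cO(T)}\kappa(0).
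\]

The graded $\cO(T)$-module $\cV_m$ is finite and projective. In case (b) this holds because it is finite and torsion free. In case (a), Kawamata--Viehweg vanishing shows that the direct image of $\cL^m$ on $T\setminus0$ is a vector bundle compatible with base change. Its module of sections is $\cV_m$, since the fiber over $0$, if present, has codimension two in the normal scheme $\cX$. Thus $\cV_m$ is finite and reflexive on a regular surface, hence projective. By the graded Nakayama lemma, homogeneous elements of $\cV_m$ form a basis exactly when their images form a basis of $W_m$.

Choose a homogeneous basis $\sigma_1,\dots,\sigma_{N_m}$ of $\cV_m$, with weights $p_i$. Since $\cV_m[t^{-1}]=H^0(X,mL)[t^{\pm1}]$, we have $\sigma_i=t^{-p_i}f_i$, where the $f_i$ are an $R$-basis of $H^0(X,mL)$. For $m\gg0$, define
\[
\cB_m:=\frac{\sum_i\dv(\sigma_i)}{mrN_m}\ \text{ on }\cX,\qquad
B_m:=\frac{\sum_i\dv(f_i)}{mrN_m}\ \text{ on }X_T,\qquad
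\mu_m:=\frac{\sum_ip_i}{mrN_m}.
\]
The $p_i$ are the weights of $W_m$, so $\mu_m$ is independent of the basis. Replacing $r$ by a multiple replaces $(\mu_m)$ by a subsequence.

The divisor $B_m$ is of $m$-basis type on every geometric fiber of $X_T$. The same holds for $\cB_m$ on the fibers of $\cX$ over $T\setminus0$. Let $c_m$ be given by Corollary \ref{c-cm} for $(X_{\bar\kappa},D_{\bar\kappa})$. Then
\begin{equation}\label{e-trivial}
(X_T,D_T+c_mB_m)\text{ is klt}\quad\text{and}\quad(X_T,D_T+\Sigma+c_mB_m)\text{ is lc}.
\end{equation}
Indeed, the locus where this fails has closed invariant image in $T$. The image misses $0$ by Lemma \ref{l-family}, so it is empty.

\subsection{Comparing log discrepancies}

Since $X_T$ is proper over $T$, every divisor over $\cX$ is also a divisor over $X_T$.

\begin{lem}\label{l-key}
Every divisor $F$ over $\cX$ satisfies
\begin{equation}\label{e-identity}
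A_{\cX,\cD+\Sigma}(F)-\ord_F\cB_m-\mu_m\ord_F(t)=A_{X_T,D_T+\Sigma}(F)-\ord_FB_m .
\end{equation}
Consequently, for any choice of homogeneous bases,
\begin{equation}\label{e-limit}
\limsup_{m\to\infty}\big(\ord_F\cB_m+\mu_m\ord_F(t)\big)\le A_{\cX,\cD+\Sigma}(F).
\end{equation}
In particular, if $\mu_m\to0$, then $(\cX,\cD+\Sigma)$ is lc.
\end{lem}

\begin{proof}
Put $M=mrN_m$ and view $\omega=(f_1\cdots f_{N_m})^{-1}$ as a rational relative $M$-canonical form. On every normal scheme over $T$ birational to $\cX$, represent the relative canonical class by $\frac1M\dv(\omega)$. Since $\prod f_i=t^{M\mu_m}\prod\sigma_i$, we get equalities of $\Q$-divisors
\[
K_{X_T/T}+D_T+B_m=0,\qquad K_{\cX/T}+\cD+\cB_m+\mu_m\dv(t)=0 .
\]
So both sides of \eqref{e-identity} equal $1+\frac1M\ord_F(\omega)-\ord_F\Sigma$.

By \eqref{e-trivial}, the right side of \eqref{e-identity} is at least $(1-c_m^{-1})A_{X_T,D_T+\Sigma}(F)$, which tends to $0$. This proves \eqref{e-limit}. The last claim follows because $\ord_F\cB_m\ge0$.
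\end{proof}

\subsection{Test configurations of weight zero}

\begin{prop}\label{p-fiber}
In case (b), let $(\cX,\cD)$ be a model with $\mu_m\to0$. Then $(\cX_0,\cD_0)$ is a K-semistable log Fano pair.
\end{prop}

\begin{proof}
After replacing $r$ by a multiple, $W_m=H^0(\cX_0,\cL^m)$ for all $m\ge1$. By Lemma \ref{l-key}, the pair $(\cX,\cD+\cX_0)$ is lc. In particular, the Cartier divisor $\cX_0$ is reduced.

Let $F$ be a divisor over $\cX$ and write $A(F):=A_{\cX,\cD+\cX_0}(F)$. Define a filtration $\cF$ of $\bigoplus_mW_m$ by
\[
\cF^\lambda W_m:=\operatorname{span}\{\sigma|_{\cX_0}\ :\ \sigma\in\cV_m\text{ homogeneous},\ \ord_F(\sigma)\ge\lambda\}.
\]
This is multiplicative. It vanishes for $\lambda\gg0$, because $W_m$ has finitely many weights and the weight spaces of $\cV_m$ are finite dimensional. A basis compatible with $\cF$ can be selected from the displayed spanning sets, and the corresponding sections $\sigma$ form a basis of $\cV_m$. So \eqref{e-compatible} and \eqref{e-limit} give
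\begin{equation}\label{e-SA}
S_m(\cF)=\max_{\cB_m}\ \ord_F\cB_m\qquad\text{and}\qquad\limsup_{m\to\infty}S_m(\cF)\le A(F),
\end{equation}
where the maximum is taken over homogeneous bases.

\medskip
\noindent\emph{Claim 1.} If $\cF^\lambda W_d\ne0$, then $\lambda\le2^{n+1}r(L^n)A(F)\,d$.
\medskip

This is clear for $d=0$. For $d>0$, take $0\ne g\in\cF^\lambda W_d$. As $\cX_0$ is reduced, $g$ is nonzero on some irreducible component $Z$. For $j\gg0$, the restriction map $W_{jd}\to H^0(Z,\cL^{jd})$ is onto. Hence the subspace $g^jW_{jd}\subset\cF^{j\lambda}W_{2jd}$ has dimension at least $h^0(Z,\cL^{jd})$, and
\[
S_{2jd}(\cF)\ \ge\ \frac{j\lambda\cdot h^0(Z,\cL^{jd})}{2jdr\,N_{2jd}}\ \xrightarrow{\ j\to\infty\ }\ \frac{\lambda\,(\cL^n\cdot Z)}{2^{n+1}dr\,(L^n)} .
\]
Since $(\cL^n\cdot Z)\ge1$, the claim follows from \eqref{e-SA}.

\medskip
\noindent\emph{Claim 2.} The fiber $\cX_0$ is irreducible, and $A(F)>0$ for every $F\ne\cX_0$.
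\medskip

Suppose $A(F)=0$, and let $C\subset\cX$ be the center of $F$. The pair is klt away from $\cX_0$, so $C\subset\cX_0$. An lc pair has finitely many lc centers and $\bG_m$ is connected, so $C$ is invariant.

If $C\ne\cX_0$, then for $d\gg0$ some nonzero weight vector $g\in W_d$ vanishes on $C$. A homogeneous lift of $g$ has positive order along $F$. Thus $\cF^1W_d\ne0$, contrary to Claim 1. Therefore $C=\cX_0$. This forces $\cX_0$ to be irreducible and $F=\cX_0$. Since each component of $\cX_0$ has log discrepancy zero, the claim is proved.

\medskip
By Claim 2 and Theorem \ref{t-adj}, the fiber $\cX_0$ is normal and $(\cX_0,\cD_0)$ is log Fano, with $\cL|_{\cX_0}\cong\cO(-r(K_{\cX_0}+\cD_0))$. Fix a rational number $0<c<1$.

\medskip
\noindent\emph{Claim 3.} For $m\gg0$, the pair $(\cX_0,\cD_0+cG)$ is klt whenever $G$ is the basis type divisor of a basis of weight vectors of $W_m$.
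\medskip

Choose $\e>0$ with $c(1+\e)<1$. By Claim 1, the filtration attached to each $F$ is linearly bounded. Apply Theorem \ref{t-BJ} on $\cX_0$ and use \eqref{e-SA}. We get an $m_0$, independent of $F$ and of the homogeneous basis, such that
\[
\ord_F\cB_m\le S_m(\cF)\le(1+\e)S(\cF)\le(1+\e)A(F)\qquad\text{for }m\ge m_0 .
\]
So $(\cX,\cD+\cX_0+c\cB_m)$ is plt by Claim 2. Every $G$ as in the claim has the form $\cB_m|_{\cX_0}$, and Theorem \ref{t-adj} finishes the proof of the claim.

\medskip
Finally, let $E$ be any divisor over $\cX_0$, and let $\cF_E$ be the filtration by order of vanishing along $E$. For $m\ge m_0$, choose a basis $(g_i)$ of $W_m$ compatible both with $\cF_E$ and with the subspaces spanned by vectors of weight $\ge p$, for $p\in\mathbb Z$. Write $g_i=\sum_{j\ge0}g_{i,j}$, where $g_{i,j}$ has weight $q_i+j$ and $g_{i,0}\ne0$. The second compatibility says that the $g_{i,0}$ form a basis.

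The sections $\sum_jz^jg_{i,j}$ define a family of basis type divisors $G_z$, for $z\in\bA^1$. The pair $(\cX_0,\cD_0+cG_0)$ is klt by Claim 3. By Lemma \ref{l-family}, the total space of the family $(\cX_0,\cD_0+cG_z)$ is klt over a neighborhood of $z=0$. Over $z\ne0$, the $\bG_m$-action identifies this total space with $(\cX_0,\cD_0+cG_1)\times\bG_m$. Hence $(\cX_0,\cD_0+cG_1)$ is klt, and
\[
A_{\cX_0,\cD_0}(E)\ge c\ord_EG_1=c\,S_m(\cF_E).
\]
Letting $m\to\infty$ and then $c\to1$ gives $A_{\cX_0,\cD_0}(E)\ge S(E)$.
\end{proof}

\section{S-completeness and \texorpdfstring{$\Theta$}{Theta}-reductivity}

We now prove both valuative criteria for log Fano pairs. Let $T$ be the surface \eqref{e-T}, with either value of $e$.

\begin{thm}\label{t-extend}
Let $(\cX,\cD)\to T\setminus0$ be a $\bG_m$-equivariant family of log Fano pairs. Assume that the geometric fibers over the point $(s,t)=(0,1)$ and over some point $u\in\{t=0\}\setminus0$ are K-semistable. Then the family has a unique extension to a $\bG_m$-equivariant family of log Fano pairs $(\tX,\tD)\to T$. The geometric fiber of the extension over $0$ is K-semistable.
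\end{thm}

Let $(X,D)$ be the restriction of the family to $\{t=1\}\cong\Spec R$. The group action makes $(\cX,\cD)$ a model of $(X,D)$, so the notation of Section \ref{s-models} applies. Put
\[
E:=\{t=0\}\subset\cX,\qquad E':=\{t=0\}\subset X_T .
\]
These are prime divisors, and $t$ vanishes to order one along each. Both dominate the curve $\{t=0\}\subset T$, so each is a divisor over both $\cX$ and $X_T$. Set
\[
a:=A_{X_T,D_T+\Sigma}(E),\qquad a':=A_{\cX,\cD+\Sigma}(E').
\]
Taking $F=E$ and $F=E'$ in \eqref{e-identity} gives
\begin{equation}\label{e-two}
\ord_EB_m-a\ =\ \mu_m\ =\ a'-\ord_{E'}\cB_m .
\end{equation}

\subsection{Finite generation}

\begin{lem}\label{l-weight}
We have $\mu_m\to0$.
\end{lem}

\begin{proof}
By \eqref{e-trivial}, $c_m\ord_EB_m\le a$. Let $c_m'$ be given by Corollary \ref{c-cm} for the geometric fiber over $u$. By Lemma \ref{l-family}, the pair $(\cX,\cD+\Sigma+c'_m\cB_m)$ is lc over a neighborhood of $u$, and hence over the generic point of $\{t=0\}$. So $c_m'\ord_{E'}\cB_m\le a'$. Now \eqref{e-two} gives
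\[
(1-1/c'_m)\,a'\le\mu_m\le(1/c_m-1)\,a ,
\]
and both bounds tend to $0$.
\end{proof}

\begin{prop}\label{p-fg}
The $\cO(T)$-algebra $\cV:=\bigoplus_{m\ge0}\cV_m$ is finitely generated.
\end{prop}

\begin{proof}
If $\ord_E=\ord_{E'}$, then $(\cX,\cD)$ and $(X_T,D_T)$ are isomorphic in codimension one. In that case $\cV$ is the section ring of a relatively ample divisor on $X_T$, and we are done.

Otherwise $E$ is exceptional over $X_T$. Put $\Gamma_m=D_T+c_m(B_m+E')$. The pair $(X_T,\Gamma_m)$ is klt by \eqref{e-trivial}, since $c_m<1$. Its anti-log-canonical class is $-(1-c_m)(K_{X_T/T}+D_T)$, which is ample over $T$. Since $\ord_E(s)=0$, equation \eqref{e-two} gives
\[
A_{X_T,\Gamma_m}(E)=(a+1)-c_m(\ord_EB_m+1)=(1-c_m)(a+1)-c_m\mu_m .
\]
This tends to $0$ by Lemma \ref{l-weight}. So Theorem \ref{t-BCHM} provides $Y\to X_T$ with $E$ as its only exceptional divisor.

Let $D_Y$ and $E'_Y$ be the strict transforms of $D_T$ and $E'$, and put $M=-r(K_{Y/T}+D_Y)$. The schemes $Y\setminus E'_Y$ and $\cX$ have the same prime divisors, namely $E$ and those of $X\times\bG_m$. Therefore
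\[
\cV_i=H^0(Y\setminus E'_Y,iM)=\bigcup_{j\ge0}H^0(Y,iM+jE'_Y).
\]
Thus $\cV$ is a quotient of the finitely generated algebra $\bigoplus_{i,j\ge0}H^0(Y,iM+jE'_Y)$.
\end{proof}

\subsection{Proof of the valuative criteria}

\begin{proof}[Proof of Theorem \ref{t-extend}]
Replace $r$ by a multiple so that $\cV$ is generated in degree one. Let $\tX=\Proj\cV$. It is an equivariant extension of $\cX$, and we let $\tD$ be the closure of $\cD$.

The scheme $\tX$ is flat over $T$ because the $\cV_m$ are free. It is normal because $\cV$, a section ring on the normal scheme $\cX$, is a normal domain. The fiber $\tX_0$ has codimension two, so
\[
\cO_{\tX}(1)=\cO_{\tX}\big(-r(K_{\tX/T}+\tD)\big).
\]
Thus $(\tX,\tD)$ is a model with the same numbers $\mu_m$. By Lemmas \ref{l-key} and \ref{l-weight}, the pair $(\tX,\tD+\Sigma)$ is lc.

Next we restrict to $\cY:=\{s=0\}\subset\tX$. This scheme is flat over $\kappa[t]$ and equals $X_\kappa\times\bG_m$ where $t\ne0$, so it is geometrically integral. The pair $(\tX,\tD+\cY)$ is plt. Indeed, where $t\ne0$ it equals $(X,D+X_\kappa)\times\bG_m$, which is plt by Theorem \ref{t-adj}. A divisor $F$ centered in $\{t=0\}$ has log discrepancy at least $\ord_F(t)>0$, since $(\tX,\tD+\Sigma)$ is lc. So $\cY$ is normal by Theorem \ref{t-adj}. As $\cY$ is Cartier, $\tX$ is regular at every codimension one point of $\cY$.

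At a generic point of $\tX_0$, the scheme $\tX$ is therefore regular of dimension two, and $\Sigma$ has multiplicity at least two. An lc boundary has multiplicity at most two there. Hence $\tD$ contains no component of $\tX_0$, and $\tD|_\cY$ is the closure of $D_\kappa\times\bG_m$.

On the regular locus of $\tX$ we have the canonical base change isomorphism $\omega_{\tX/T}|_\cY\cong\omega_{\cY/\bA^1_\kappa}$. It gives an equivariant isomorphism
\[
\cO_{\tX}(1)|_\cY\cong\cO_\cY\big(-r(K_{\cY/\bA^1_\kappa}+\tD|_\cY)\big).
\]
So the base change of $(\cY,\tD|_\cY)$ to $\bar\kappa$ is a model of $(X_{\bar\kappa},D_{\bar\kappa})$ as in case (b). For $m\gg0$ its module of sections is $(\cV_m/s\cV_m)\otimes_\kappa\bar\kappa$, so it too has the numbers $\mu_m$. By Proposition \ref{p-fiber}, the geometric fiber of $(\tX,\tD)$ over $0$ is a K-semistable log Fano pair. This proves existence.

Any other extension is normal, has relatively ample anti-log-canonical divisor, and agrees with $(\cX,\cD)$ outside codimension two. It is therefore isomorphic to $(\Proj\cV,\tD)$. The isomorphism extending the identity of $\cX$ is unique and equivariant, because $\cX$ is dense.
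\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
A map $[(T\setminus0)/\bG_m]\to\Kss$ is a family as in Theorem \ref{t-extend} with $\cD=0$. Let $\tX$ be its unique extension. The new fiber is K-semistable, and it has dimension $n$ and volume $V$ by flatness.

It remains to check Koll\'ar's condition, that each $\omega^{[i]}_{\tX/T}$ is flat and commutes with base change. Since $\tX$ is klt, these sheaves are Cohen--Macaulay by \cite[Cor.~5.25]{KM98}. As $T$ is regular and $\tX\to T$ is flat, they are flat over $T$ with Cohen--Macaulay restrictions to the fibers. The restrictions are thus reflexive, which gives the condition.
\end{proof}

\section{Reductivity of the automorphism group}

Let $(X,D)$ be a K-polystable log Fano pair. The group $G=\Aut(X,D)$ is linear algebraic, being the stabilizer of $(X,D)$ in a pluri-anticanonical embedding. Let $U$ be its unipotent radical. If $U\ne1$, there is an injective homomorphism $\iota\colon\bG_a\to U$. We fix such an $\iota$ and derive a contradiction from Theorem \ref{t-extend}.

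\subsection{An isotrivial family over the plane}

Let $H=\mathrm{SL}_2$ act linearly on $\bA^2=\Spec k[s,t]$. Identify the stabilizer $N$ of $(0,1)$ with $\bG_a$, so that $H/N=\bA^2\setminus0$. Form the associated bundle
\[
(\cX,\cD):=H\times^N(X,D)\longrightarrow\bA^2\setminus0,\qquad[h\nu,x]=[h,\iota(\nu)x].
\]
This is an $H$-equivariant family with fiber $(X,D)$. It is trivial over $\{s\ne0\}$ and over $\{t\ne0\}$. Let $\cV=\bigoplus_mH^0(\cX,\cL^m)$ be its anticanonical ring.

Take $\pi=st$, $R=k[\pi]_{(\pi)}$ and $e=1$. Then $T$ is a localization of $\bA^2$ containing both axes, and its $\bG_m$-action is that of the diagonal torus of $H$. The restriction of $(\cX,\cD)$ to $T\setminus0$ satisfies the hypotheses of Theorem \ref{t-extend}, with $u=(1,0)$.

The $k[s,t]$-algebra $\cV$ becomes finitely generated after inverting $s$, after inverting $t$, and, by Proposition \ref{p-fg}, after localizing to $T$. These three localizations cover $\bA^2$, so $\cV$ is finitely generated. Hence $\tX=\Proj\cV$, together with the closure $\tD$ of $\cD$, is an $H$-equivariant family over $\bA^2$. Over $T$ it is the extension given by Theorem \ref{t-extend}.

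\subsection{Proof of reductivity}

\begin{proof}[Proof of Theorem \ref{t-aut}]
The restriction of $(\tX,\tD)$ to the line $\{s=0\}$ is a special test configuration of $(X,D)$ with K-semistable central fiber. By K-polystability we may identify it with $(X,D)\times\bA^1$. The action of $H$ on the fiber over the origin then gives a homomorphism $\phi\colon H\to G$.

We first show that $\phi$ is trivial. An element $\nu\in N$ fixes the line pointwise, so it acts on $(X,D)\times\bA^1$ through a morphism $\rho_\nu\colon\bA^1\to G$, with $\rho_\nu(0)=\phi(\nu)$. For $t\ne0$, choose a diagonal $h\in H$ with $h\cdot(0,1)=(0,t)$. Then $h$ normalizes $N$, and
\[
\nu\cdot[h,x]=[h,\iota(h^{-1}\nu h)x].
\]
So $\rho_\nu(t)$ is conjugate in $G$ to an element of $\iota(N)$, and therefore lies in $U$. Since $U$ is closed, $\phi(\nu)\in U$. The conjugates of $N$ generate $H$ and $U$ is normal, so $\phi(H)\subset U$. But $H$ is perfect and $U$ is solvable. Hence $\phi$ is trivial.

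As $H$ has no nontrivial characters, it also acts trivially on $H^0(\tX_0,\cO(m))$. For $m\gg0$ this space is $\cV_m/(s,t)\cV_m$. By complete reducibility, a basis of it lifts to $H$-invariant elements of $\cV_m$. These lifts form a frame of the vector bundle $\cV_m$ over a nonempty $H$-invariant open subset of $\bA^2$. Such a subset contains the dense orbit, and so contains $(0,1)$.

It follows that $N$ acts trivially on the fiber $H^0(X,mL)$ over $(0,1)$. Since $mL$ is very ample, $\iota$ is trivial, which is a contradiction. Thus $U=1$ and $G$ is reductive.
\end{proof}

\end{document}
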